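\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thmint}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\normom}[1]{\lVert#1\rVert_{\omega}}
\newcommand{\normOm}[1]{\lVert#1\rVert_{\Omega}}
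\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nef}{Nef^1}
\DeclareMathOperator{\BPF}{BPF}
\DeclareMathOperator{\Vect}{Vect}

\title{Mixed Monge-Amp\`ere equations for $b$-divisor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be a product of $d-m$ big nef $b$-divisor classes on a projective variety of dimension $d$ in characteristic $0$. We study the equation $\alpha^{m-1}\cdot\Om=\theta$ proposed by Dang and Favre. We show that the classes that are numerically $m$-positive with respect to $\Om$ form a convex cone on which the Hodge index inequalities hold, and we give a necessary and sufficient condition on $\theta$ for the equation to have a big solution in the completion of this cone. The solution is unique. The proofs are algebraic, and rest on a descent theorem for linear series on generic complete intersections of large degree. In the toric case, we obtain Alexandrov-Fenchel inequalities and a Minkowski existence theorem for $m$-convex functions with arbitrary reference bodies.
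\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Nef $b$-divisor classes play on an arbitrary projective variety the role that convex bodies play on a toric one. Dang and Favre~\cite{DF} constructed their intersection product, and proved in this setting an analog of Minkowski's existence theorem: in dimension $d$, every big basepoint free curve $b$-class is the $(d-1)$-th power of a unique big nef class. They then asked for a solution of the mixed equation
\[
\alpha^{k}\cdot\om_1^{d-k-1}=\theta,
\]
where a nef $b$-divisor class $\om_1$ and a curve class $\theta$ are given. The choice of the space in which to look for $\alpha$ is part of their question.

The nef cone is too small for this purpose. On a toric variety the equation is the mixed Christoffel-Minkowski problem, and even the sum of two intermediate area measures need not come from a convex body~\cite{GS}. The theory of Hessian equations suggests replacing convexity by positivity in the sense of G\aa rding~\cite{Ga}. That theory starts from pointwise linear algebra with respect to a smooth background form, and a $b$-divisor class provides no such form. In this paper, we build the G\aa rding cone from linear series instead, and solve the equation in it.

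\begin{center}$\diamond$\end{center}

We use the notation of~\cite{DF}. Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $K$ of characteristic $0$, with Riemann-Zariski space $\X$, and let $\om$ be the class of an ample divisor on $X$. We write $\gamma\ge0$ when $\gamma$ is pseudo-effective (psef), and we let $\cV=\Vect(\Nef(\X))$ be the space of differences of nef $b$-divisor classes.

Fix $2\le m\le d$, set $c=d-m$, and choose big classes $\om_1,\dots,\om_c\in\Nef(\X)$, which need not be Cartier. Put
\[
\Om=\om_1\cdot\ldots\cdot\om_c .
\]
We define $\Gamma(\Om)$ as the set of classes $\alpha\in\cV$ such that $(\alpha^m\cdot\Om)\ge0$ and
\begin{equation}\label{eq:Gamma}
\alpha^i\cdot\beta_1\cdot\ldots\cdot\beta_{m-1-i}\cdot\Om\in\BPF^{d-1}(\X)
\end{equation}
for all $1\le i\le m-1$ and all $\beta_j\in\Nef(\X)$. This set contains the nef cone. When $m<d$ it may contain classes that are not psef.

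Our first result says that $\Gamma(\Om)$ governs the Fujita approximations on generic complete intersections. Given big semiample $\Q$-divisors $\eta_1,\dots,\eta_c$ on a model of $X$, let $Y_{\eta,N}$ be the intersection of generic members of $|N_1\eta_1|,\dots,|N_c\eta_c|$.

\begin{thmint}\label{thm:approx}
For any $\gamma\in\cV$, we have
\[
\lim_{\eta_i\to\om_i}\ \lim_{N}\ \frac{\vol(\gamma|_{Y_{\eta,N}})}{N_1\cdots N_c}
=\sup\left\{(\alpha^m\cdot\Om),\ \alpha\in\Gamma(\Om),\ \alpha\le\gamma\right\}.
\]
When this number is positive, it suffices to consider those $\alpha$ for which $\alpha+C(\om_1+\dots+\om_c)$ is nef for some $C\ge 0$.
\end{thmint}

Here $\sup\emptyset=0$, the inner limit is taken with respect to divisibility, and the outer one with respect to the norm $\normom{\cdot}$ recalled in \S\ref{sec:basics}. The base loci of $\gamma$ on $Y_{\eta,N}$ may a priori move with the equations of $Y_{\eta,N}$. The content of the theorem is that asymptotically they come from $X$.

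\begin{center}$\diamond$\end{center}

The conditions defining $\Gamma(\Om)$ are non-linear, and involve one class at a time. We prove that they nevertheless have all the consequences predicted by G\aa rding's theory.

\begin{thmint}\label{thm:Garding}
The set $\Gamma(\Om)$ is a convex cone. For any $\alpha_1,\dots,\alpha_m\in\Gamma(\Om)$, the class $\alpha_2\cdot\ldots\cdot\alpha_m\cdot\Om$ belongs to $\BPF^{d-1}(\X)$, its intersection with $\alpha_1$ is non-negative, and
\begin{equation}\label{eq:AF}
(\alpha_1\cdot\alpha_2\cdot\alpha_3\cdots\alpha_m\cdot\Om)^2\ge
(\alpha_1^2\cdot\alpha_3\cdots\alpha_m\cdot\Om)\,(\alpha_2^2\cdot\alpha_3\cdots\alpha_m\cdot\Om).
\end{equation}
\end{thmint}

This follows from a criterion of Nakai-Moishezon type (Theorem~\ref{thm:nakai}): a class lies in $\Gamma(\Om)$ iff it is asymptotically nef on the varieties $Y_{\eta,N}$.

\begin{center}$\diamond$\end{center}

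We now come to the equation. Write $\gamma\succeq0$ when, for every $\ep>0$, the class $\gamma+\ep\om$ is the sum of an element of $\Gamma(\Om)$ and a psef class. Set $\normOm{\gamma}=\inf\{t\ge0,\ t\om\pm\gamma\succeq0\}$, and let $\overline\Gamma(\Om)$ be the Hausdorff completion of $\Gamma(\Om)$ for this semi-norm. Intersection products with $\Om$ extend to $\overline\Gamma(\Om)$ by continuity. We say that $\alpha\in\overline\Gamma(\Om)$ is big when $(\alpha^m\cdot\Om)>0$.

\begin{thmint}\label{thm:MA}
The map $\alpha\mapsto\alpha^{m-1}\cdot\Om$ is a bijection between the big classes in $\overline\Gamma(\Om)$ and the classes $\theta\in\BPF^{d-1}(\X)$ for which there exists $a>0$ such that
\begin{equation}\label{eq:big}
(\theta\cdot\beta)\ge a\,(\om^{m-1}\cdot\beta\cdot\Om)\quad\text{for all }\beta\in\Gamma(\Om).
\end{equation}
\end{thmint}

When $m=d$, we have $\overline\Gamma(\Om)=\Nef(\X)$, condition~\eqref{eq:big} means that $\theta$ is big, and the statement is~\cite[Theorem~3]{DF}. For every $m$, condition~\eqref{eq:big} is stable under addition, so that Blaschke sums of all intermediate orders exist in $\overline\Gamma(\Om)$ (Corollary~\ref{cor:blaschke}).

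In the toric case these results can be stated in terms of mixed volumes $V$ and mixed area measures $S$, extended by multilinearity to differences of support functions~\cite{Sc}. Let $\cC=(C_1,\dots,C_{d-m})$ be convex bodies in $\R^d$ with non-empty interior, and let $\mathbb{B}$ be the unit ball. Denote by $\Gamma(\cC)$ the set of differences $h$ of support functions such that $V(h[m],\cC)\ge0$ and $S(h[i],L_1,\dots,L_{m-1-i},\cC)\ge0$ for all $1\le i\le m-1$ and all convex bodies $L_j$.

\begin{thmint}\label{thm:convex}
The set $\Gamma(\cC)$ is a convex cone, on which $V(h_1,\dots,h_m,\cC)$ satisfies the Alexandrov-Fenchel inequality. A finite positive measure $\mu$ on the sphere is a weak limit of measures $S(h_n[m-1],\cC)$ with $h_n\in\Gamma(\cC)$ and $\inf_nV(h_n[m],\cC)>0$ iff there exists $a>0$ such that $\int h\,d\mu\ge a\,V(h,\mathbb{B}[m-1],\cC)$ for all $h\in\Gamma(\cC)$.
\end{thmint}

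\begin{center}$\diamond$\end{center}

Let us compare these statements with earlier work. When the reference class is a K\"ahler class, Xiao~\cite{Xi} proved Hodge index inequalities for classes containing a smooth $m$-positive form, and these classes were characterized numerically by Chen, Nie and Xu~\cite{CNX} and by Fu, Li, Zhang and Zhang~\cite{FLZZ}. The work closest to ours is that of Chen, Liu, Nie and Qu~\cite{CLNQ}; see also~\cite{Opt}. For a K\"ahler reference form, they define a Hessian volume by a birational formula like the right hand side of Theorem~\ref{thm:approx}, express it in terms of currents, and prove a Morse inequality and a duality of cones. Their methods are analytic, and we do not use their results.

For smooth functions on the round sphere, Alexandrov-Fenchel inequalities in the G\aa rding cone and admissible solutions of the Christoffel-Minkowski problem were obtained in~\cite{GMTZ,GMZ}. Convex solutions of the mixed problem are studied in~\cite{Var}. For convex functions on balanced polyhedral spaces, the analogous equation may have no solution~\cite{BMP}.

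The main new ingredient here is Theorem~\ref{thm:descent}. We show that almost all sections of $\ell\gamma$ on a generic complete intersection of degree $n$ are spanned by polynomials of degree $O(\ell\log n/n)$ in \emph{each} coefficient of its equations. A count of transcendence degrees then shows that their base ideal descends to $X$ after a small twist. The constants do not depend on the birational model, which is what allows us to treat non-Cartier reference classes. The first step is a form of Siegel's lemma. The second uses that the forms vanishing at a point are generated by linear forms, as in Voisin's work~\cite{Vo}. Our degenerations to reducible complete intersections follow Mehta and Ramanathan~\cite{MR}. The orthogonality estimate and the variational argument are adapted from~\cite{BDPP} and~\cite{DF}.

\begin{center}$\diamond$\end{center}

Our results have three limitations. The classes $\om_i$ must be big. For $m<d$, the solution is a limit of $b$-divisor classes for $\normOm{\cdot}$, and we do not claim that it is itself a Weil $b$-divisor class; see however Remark~\ref{rem:determined}. Finally, a big BPF class need not satisfy~\eqref{eq:big} (see \S\ref{sec:example}), and we do not study solutions with $(\alpha^m\cdot\Om)\le0$.

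\section{Basics on $b$-divisors and slices}\label{sec:basics}

\subsection{Nef $b$-divisor classes}

Recall that $\normom{\gamma}=\inf\{t\ge0,\ -t\om\le\gamma\le t\om\}$. We use the following facts from~\cite{DF}.
\begin{itemize}
\item The intersection product of nef classes is multilinear, symmetric and increasing (Theorem~3.2). The set of nef classes $\beta\le M\om$ is weakly compact.
\item Any nef class is a limit for $\normom{\cdot}$ of classes of ample $\Q$-divisors on models of $X$ (Corollary~3.8).
\item A curve $b$-class is BPF iff it is non-negative on psef Cartier $b$-divisor classes (Proposition~5.6). It then defines a norm-continuous linear form on $\cV$.
\item If $\theta\in\BPF^{d-1}(\X)$ is big and $\ep>0$, there is a Cartier BPF class $\theta'$ with $(1-\ep)\theta'\le\theta\le\theta'$ (Corollary~4.7).
\end{itemize}

We say that $\gamma\in\cV$ has \emph{size} at most $M$ if $\gamma=A-B$ with $A,B$ nef and $A,B\le M\om$. If $\gamma_2,\dots,\gamma_d$ have size at most $M$, then monotonicity gives
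\begin{equation}\label{eq:CLN}
|(\gamma_1\cdot\ldots\cdot\gamma_d)|\le(2M)^{d-1}(\om^d)\,\normom{\gamma_1}.
\end{equation}

\begin{lem}\label{lem:mazur}
Any sequence $\delta_n\in\cV$ of bounded size has a weak cluster point $\delta\in\cV$ which lies, for every $n_0$, in the $\normom{\cdot}$-closure of the convex hull of $\{\delta_n,\ n\ge n_0\}$.
\end{lem}

\begin{proof}
Write $\delta_n=A_n-B_n$ with $A_n,B_n$ in the weakly compact set $\mathcal{K}$ of nef classes bounded by $M\om$. Let $(A,B)$ be a cluster point of $(A_n,B_n)$, and set $\delta=A-B$. By the Hahn-Banach theorem, it suffices to check that any norm-continuous linear form on $\cV$ is weakly continuous on $\mathcal{K}$.

Since $\normom{\cdot}$ is an order unit norm, such a form is a difference of two forms that are non-negative on the psef cone, hence a difference of two big BPF curve classes. By the last fact above, a big BPF curve class is a uniform limit on $\mathcal{K}$ of Cartier curve classes, and these are weakly continuous.
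\end{proof}

Let $E_1,E_2$ be effective $\Q$-divisors on a model. Principalizing $\cO(-qE_1)+\cO(-qE_2)$ for a divisible $q$, we obtain on a higher model a $\Q$-divisor $\min(E_1,E_2)$ such that the two divisors $E_i-\min(E_1,E_2)$ are effective with disjoint supports.

\begin{lem}\label{lem:min}
If $\gamma=P_1+E_1=P_2+E_2$ numerically, with $P_1,P_2$ nef Cartier classes, then $\gamma-\min(E_1,E_2)$ is nef.
\end{lem}

\begin{proof}
No curve lies in the supports of both divisors $E_i-\min(E_1,E_2)$.
\end{proof}

\subsection{Slices and their volumes}

Let $\eta=(\eta_1,\dots,\eta_c)$ be big semiample $\Q$-divisors on a smooth model $X'$. Inside an intersection product, $\eta$ stands for $\eta_1\cdot\ldots\cdot\eta_c$. When $N=(N_1,\dots,N_c)$ is sufficiently divisible, the systems $|N_i\eta_i|$ are basepoint free. The \emph{slice} $Y=Y_{\eta,N}$ is the geometric generic intersection of members of these systems. By Bertini's theorem, it is a smooth irreducible variety of dimension $m$ over an algebraically closed extension of $K$. When $c=0$, the only slice is $X$.

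The preimage of $Y$ in a higher model of $X$ is a model of $Y$. Cartier $b$-divisor classes can thus be restricted to $Y$, and this preserves nefness and pseudo-effectivity. The restriction extends to $\cV$ by continuity for $\normom{\cdot}$, and we omit it from the notation. \emph{We divide all intersection numbers and volumes on $Y$ by $N_1\cdots N_c$}, so that
\[
(\gamma_1\cdot\ldots\cdot\gamma_m)_Y=(\gamma_1\cdot\ldots\cdot\gamma_m\cdot\eta)\quad\text{for }\gamma_i\in\cV.
\]
We need four properties of Cartier classes on $Y$. For the first two see~\cite[\S2.2, \S11.4]{La}. The last two follow from~\cite[Theorems~A and~F]{BFJ}.
\begin{itemize}
\item[(V1)] The function $\vol_Y^{1/m}$ is concave on the big cone. For $\gamma$ big, $\vol_Y(\gamma)$ is the supremum of $(P^m)_Y$ over all nef Cartier $b$-classes $P\le\gamma$.
\item[(V2)] (Siu) For $P,Q$ nef, $\vol_Y(P-Q)\ge(P^m)_Y-m(P^{m-1}\cdot Q)_Y$.
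\item[(V3)] If $\gamma\le M\om$, then $0\le\vol_Y(\gamma+\ep\om)-\vol_Y(\gamma)\le m\ep(M+\ep)^{m-1}(\om^m)_Y$.
\item[(V4)] (Diskant) For any $\delta>0$ there is $t=t(m,\delta)>0$ with the following property. If $P,Q$ are nef and big, and the ratios between $(P^m)_Y$, $(P^{m-1}\cdot Q)_Y$ and $(Q^m)_Y$ are all less than $1+t$, then $P\ge(1-\delta)Q$.
\end{itemize}
By (V3), $\vol_Y$ extends to norm limits of Cartier classes, and in particular to $\cV$.

\begin{lem}\label{lem:special}
Let $\gamma$ be a $\Q$-divisor on $X'$. Suppose that $D_i\in|N_i\eta_i|$ are defined over an extension of $K$ and intersect properly, along a cycle $\sum n_sZ_s$. Then
\[
N_1\cdots N_c\,\vol_Y(\gamma)\le\sum n_s\vol(\gamma|_{Z_s}).
\]
If $\gamma$ is nef on each $Z_s$, then it is nef on $Y$.
\end{lem}

\begin{proof}
The universal intersection is flat near the fiber $Z=\bigcap D_i$, so that $h^0(Y,\ell\gamma)\le h^0(Z,\ell\gamma)$. A filtration of $\cO_Z$ bounds the latter by $\sum n_sh^0(Z_s,\ell\gamma)+O(\ell^{m-1})$. The second statement follows from the openness of ampleness, after adding a small ample class.
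\end{proof}

Taking for $D_i$ a sum of independent generic divisors, we see that $\vol_{Y_{\eta,N}}(\gamma)$ is non-increasing in $N$ for divisibility. We set
\[
v_\eta(\gamma)=\lim_N\vol_{Y_{\eta,N}}(\gamma)=\inf_N\vol_{Y_{\eta,N}}(\gamma).
\]

\begin{lem}\label{lem:lip}
For any $M\ge1$ there is a constant $C$ such that
\[
|v_\eta(\gamma)-v_{\eta'}(\gamma)|\le C\max_i\normom{\eta_i-\eta'_i}
\]
whenever $\gamma$ has size at most $M$, and $M^{-1}\om\le\eta_i,\eta'_i\le M\om$.
\end{lem}

\begin{proof}
By (V3), after doubling $M$ we may suppose that $\gamma=A-B$ with ample $\Q$-divisors $A,B\le M\om$. We may also suppose that $\eta$ and $\eta'$ differ only in their first entry, and that $M\normom{\eta_1-\eta'_1}<1$. Pick any rational $\ep$ with $M\normom{\eta_1-\eta'_1}<\ep<1$. Then $E=\eta_1-(1-\ep)\eta'_1$ is big, and $E\le2M\ep\om$.

Apply Lemma~\ref{lem:special} with $D_2,\dots,D_c$ generic, and with $D_1$ the sum of a generic member of $|N_1(1-\ep)\eta'_1|$ and a member of $|N_1E|$. Since $\vol(\gamma|_Z)\le(A^m\cdot Z)$ for any subvariety $Z$ of dimension $m$, we get
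\[
v_\eta(\gamma)\le(1-\ep)v_{\eta'}(\gamma)+(A^m\cdot E\cdot\eta_2\cdots\eta_c)\le v_{\eta'}(\gamma)+2M^d(\om^d)\,\ep .
\]
We conclude by symmetry.
\end{proof}

We may therefore define $\vol_\Om(\gamma)$ as the limit of $v_\eta(\gamma)$ when $\normom{\eta_i-\om_i}\to0$ for all $i$. This is the left hand side in Theorem~\ref{thm:approx}. The function $\vol_\Om$ is increasing and norm-continuous, and $\vol_\Om^{1/m}$ is concave on the convex cone where it is positive.

\subsection{Classes that are nef along $\Om$}\label{sec:along}

We say that a property holds on \emph{deep slices} if, for every $\eta$ sufficiently close to $(\om_1,\dots,\om_c)$, it holds on $Y_{\eta,N}$ for all sufficiently divisible $N$.

\begin{defi}
A class $\alpha\in\cV$ is \emph{$\ep$-nef} if, on deep slices $Y$, there is a nef Cartier $b$-class $P$ of $Y$ with $-\ep\om\le\alpha-P\le\ep\om$. We let $\Nef(\Om)$ be the set of classes that are $\ep$-nef for all $\ep>0$.
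\end{defi}

Until \S\ref{sec:conclusion}, we write $\gamma\succeq0$ to mean that, for every $\ep>0$, the class $\gamma+\ep\om$ is psef on deep slices, and we define $\normOm{\cdot}$ from this order. We check there that this agrees with the introduction. Note that $\vol_\Om(\gamma)>0$ implies $\gamma\succeq0$, which in turn implies $\vol_\Om(\gamma+\ep\om)>0$ for all $\ep>0$.

The set $\Nef(\Om)$ is a convex cone containing $\Nef(\X)$, and it is closed in $\cV$ for $\normOm{\cdot}$. Since the $\ep$-nef classes form a convex set, we also have:

\begin{lem}\label{lem:limit}
In Lemma~\ref{lem:mazur}, if $\delta_n$ is $\ep_n$-nef with $\ep_n\to0$, then $\delta\in\Nef(\Om)$.
\end{lem}

\begin{prop}\label{prop:basic}
Let $\alpha,\beta,\alpha_i\in\Nef(\Om)$ and $\gamma\in\cV$.
\begin{enumerate}
\item We have $\alpha\succeq0$ and $\vol_\Om(\alpha)=(\alpha^m\cdot\Om)$. If $\gamma\succeq0$, then $(\gamma\cdot\alpha_2\cdots\alpha_m\cdot\Om)\ge0$.
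\item Inequality~\eqref{eq:AF} holds.
\item We have $\vol_\Om(\alpha-\beta)\ge(\alpha^m\cdot\Om)-m(\alpha^{m-1}\cdot\beta\cdot\Om)$.
\item If $(\alpha^m\cdot\Om)$, $(\alpha^{m-1}\cdot\beta\cdot\Om)$ and $(\beta^m\cdot\Om)$ are positive with all ratios less than $1+t(m,\delta)$, then $\alpha\succeq(1-\delta)\beta$.
\item If $\alpha\preceq M\om$, $\gamma$ has size at most $M$, and $0\le\tau\le1$, then
\[
\vol_\Om(\alpha+\tau\gamma)\ge(\alpha^m\cdot\Om)+m\tau(\alpha^{m-1}\cdot\gamma\cdot\Om)-C_M\tau^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
On a deep slice, replace the given elements of $\Nef(\Om)$ by nef classes at distance at most $\ep$. If we do so one factor at a time, the estimate~\eqref{eq:CLN} on $Y$ shows that all intersection numbers change by $O(\ep)$, uniformly in $Y$. The same holds for volumes by (V3). Moreover, intersection numbers of classes in $\cV$ against $\eta$ tend to those against $\Om$. Thus (1)--(4) follow from the corresponding statements on $Y$, namely the positivity of nef classes, the Khovanskii-Teissier inequalities, (V2) and (V4).

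For (5), write $\gamma=A-B$ with $A,B\le M\om$ nef, apply (3) to $\alpha+\tau A$ and $\tau B$, and bound the terms of order at least $2$ using (1).
\end{proof}

\section{Descent of base ideals}\label{sec:descent}

In this section we suppose $c\ge1$. The constants are allowed to depend on $d$ and $(\om^d)$.

\begin{thm}\label{thm:descent}
For any $M\ge1$ and $\ep>0$, there is a constant $C=C(M,\ep)$ with the following property. Suppose that $M^{-1}\om\le\eta_i\le M\om$, and let $\gamma\in\cV$ be a class of size at most $M$ with $v_\eta(\gamma)>\ep$. Then there exists a Cartier $b$-divisor class $\alpha$ such that:
\begin{enumerate}
\item[(a)] $\alpha\le\gamma+\ep\om$;
\item[(b)] $\alpha$ is nef on $Y_{\eta,N}$ for all sufficiently divisible $N$;
\item[(c)] $(\alpha^m\cdot\eta)\ge v_\eta(\gamma)-\ep$;
\item[(d)] $\alpha+C(\eta_1+\dots+\eta_c)$ is nef.
\end{enumerate}
In particular, the size of $\alpha$ is bounded in terms of $M$ and $\ep$.
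\end{thm}

We set up the notation in \S\ref{sec:universal} and state two propositions, from which the theorem is deduced in \S\ref{sec:pf-descent}. They are proved in \S\ref{sec:siegel} and \S\ref{sec:generation}.

\subsection{The universal complete intersection}\label{sec:universal}

Using (V3) and changing $M$ and $\ep$, we may suppose that $\gamma=A-B$, where $A,B\le M\om$ are ample $\Q$-divisors on a smooth model $X'$ carrying the $\eta_i$. We may take $B$ to be a rational multiple of a prime divisor $B_0$.

Choose $q$ such that each $L_i=q\eta_i$ is generated by $d+1$ sections $z_i=(z_{i0},\dots,z_{id})$. Let $\Aa$ be the space of $c$-tuples $F=(F_1,\dots,F_c)$ of forms of degree $n$ in variables $T_0,\dots,T_d$. Its coordinates $a=(a_1,\dots,a_r)$ are the coefficients of the monomials, and $r=c\binom{n+d}{d}$. The variety
\[
\cZ=\{(x,F)\in X'\times\Aa,\ F_i(z_i(x))=0\text{ for all }i\}
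\]
is a vector bundle of rank $r-c$ over $X'$. \emph{In this section, $Y$ denotes the generic fiber of $\cZ\to\Aa$}, over the field $\KK=K(a)$. It is smooth and geometrically irreducible of dimension $m$, and we divide its volumes by $(nq)^c$. Lemma~\ref{lem:special} gives $\vol_Y(\gamma)\ge v_\eta(\gamma)$.

Let $0<\kappa<1/2$ be a rational number, to be chosen small in terms of $M$ and $\ep$. Set
\[
\lambda=\frac{cM^2}{\kappa}\,r,\qquad D=\frac{cM^2}{\kappa}\log\frac r\kappa,\qquad\delta=\frac D{nq}.
\]
Since $r$ is a polynomial in $n$, we can fix $n$ \emph{in terms of $d$, $M$ and $\kappa$ only} such that $D<\lambda$ and $D\le\kappa n$. In particular $\delta q\le\kappa$.

The integer $\ell$ runs over the multiples of a common denominator of $A$, $B$ and $\kappa$. Any $P\in H^0(X',\ell A)\otimes K[a]$ defines a section of $\ell A$ on $\cZ$, hence on $Y$. Let $\cP_\ell$ be the space of those $P$ that have degree at most $\delta\ell$ in each variable $a_\nu$, and whose restriction to $Y$ lies in the subspace $H^0(Y,\ell\gamma)\subset H^0(Y,\ell A)$. Let $S_\ell\subset H^0(Y,\ell\gamma)$ be the $\KK$-span of these restrictions. Then $S_\bullet$ is a graded linear series.

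\begin{prop}\label{prop:siegel}
With an implied constant depending only on $M$, we have
\[
\liminf_\ell\frac{m!\,\dim_\KK S_\ell}{(nq)^c\,\ell^m}\ge\vol_Y(\gamma)-O(\kappa).
\]
\end{prop}

Locally over $X'$, the restriction of $P$ to $\cZ$ is a polynomial in linear coordinates on the fibers. Let $J\subset\cO_{X'}$ be the ideal generated by the coefficients of these polynomials for all $P\in\cP_\ell$. When $S_\ell\ne0$, choose a smooth model $X''$ on which $J$ becomes $\cO(-G)$, and let $\cZ''$ and $Y''$ be the preimages of $\cZ$ and $Y$.

\begin{prop}\label{prop:generation}
The class $A-\frac1\ell G+r\delta\sum L_i$ is nef on $X''$, and the class $A-\frac1\ell G+2m\delta\sum L_i$ is nef on $Y''$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:descent}}\label{sec:pf-descent}

For $\kappa$ small, Proposition~\ref{prop:siegel} gives $S_\ell\neq0$ for all large $\ell$. For such an $\ell$, set
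\[
\alpha=A-\tfrac1\ell G+\kappa\om+2m\kappa\sum\eta_i .
\]
The preimage of $B_0$ in $\cZ$ is a prime divisor which dominates $\Aa$. Hence every $P\in\cP_\ell$ vanishes on $\cZ$ along the preimage of $\ell B$, and $G\ge\ell B$. This proves (a) for $\kappa$ small.

Proposition~\ref{prop:generation} gives (d) with $C=r\kappa$, and shows that $\alpha$ is nef on $Y''$. Applying Lemma~\ref{lem:special} to products of independent generic forms of degree $n$, we obtain (b).

Let $S'_\ell\subset H^0(Y,\ell(A+\kappa\om))$ be spanned by the products of elements of $S_\ell$ with sections of $\ell\kappa\om$ on $X$. This graded series defines a birational map for all large $\ell$, and $\dim S'_\ell\ge\dim S_\ell$. For such a series, Fujita's theorem in the form of~\cite[Theorem~3.5]{LM} states that the volume of the algebra generated by $S'_\ell$, divided by $\ell^m$, tends to the volume of $S'_\bullet$. The elements of degree $k$ of this algebra vanish along $kG$. For $\ell$ large we thus get
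\[
(\alpha^m\cdot\eta)=\vol_Y(\alpha)\ge\vol_Y\left(A+\kappa\om-\tfrac1\ell G\right)\ge\vol_Y(\gamma)-O(\kappa),
\]
which proves (c).\qed

\subsection{Sections of small degree}\label{sec:siegel}

Let $Q=H^0(Y,\ell A)/H^0(Y,\ell\gamma)$, and write $\rho=\dim_\KK Q$ and $e=\lfloor cM^2\ell/(nq)\rfloor$. We rely on the following zero estimate, which is proved below.

\begin{lem}\label{lem:zero}
For any integer $R\ge0$, the image in $Q$ of the elements of $H^0(X',\ell A)\otimes K[a]$ of total degree at most $R$ has dimension at most $\rho\binom{R+e+r}{r}$ over $K$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:siegel}]
Take $R=\lfloor\lambda\ell/(nq)\rfloor$. Let $\Delta$ be the set of monomials in $a$ of total degree at most $R$ and of degree at most $\delta\ell$ in each variable. Let $T$ be the image of $H^0(X',\ell A)\otimes\Vect_K(\Delta)$ in $H^0(Y,\ell A)/S_\ell$, and let $\rho'$ be the dimension of this quotient over $\KK$.

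For $\ell$ large, $H^0(X',\ell A)$ spans $H^0(Y,\ell A)$ over $\KK$. Choose $\rho'$ of its elements forming a basis of the quotient. Their products with the monomials in $\Delta$ are independent over $K$, so that $\dim_KT\ge\rho'|\Delta|$. On the other hand, $T$ injects into $Q$ by the definition of $S_\ell$. Lemma~\ref{lem:zero} then gives
\[
\rho'\,|\Delta|\le\rho\binom{R+e+r}{r},\qquad\text{while}\qquad
|\Delta|\ge\binom{R+r}{r}-r\binom{R-\lfloor\delta\ell\rfloor-1+r}{r}.
\]
Let $\ell\to\infty$ with $r$ fixed. By our choice of $\lambda$ and $D$,
\[
\limsup_\ell\frac{\binom{R+e+r}{r}}{|\Delta|}\le\frac{(1+cM^2/\lambda)^r}{1-r(1-D/\lambda)^r}\le\frac{\exp(\kappa)}{1-\kappa}.
\]
The codimension $\rho'-\rho$ of $S_\ell$ in $H^0(Y,\ell\gamma)$ is therefore at most $O(\kappa)\,h^0(Y,\ell A)$. We conclude since $\vol_Y(A)\le M^d(\om^d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
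Compactify $\Aa$ into $\Pp^r$, with hyperplane class $h$. The closure $\overline\cZ$ of $\cZ$ in $X'\times\Pp^r$ is a projective bundle over $X'$, cut out by $c$ equations of classes $nL_i+h$. Its restriction $Z_0$ to $B_0$ is a prime divisor of dimension $r+m-1$ which dominates $\Pp^r$.

The polynomials under consideration define sections of $\ell A+Rh$ on $\overline\cZ$. Write $\ell B=bB_0$, and filter these sections by their order of vanishing along $Z_0$. The dimension to be bounded is $\sum_{0\le j<b}\dim_KU_j$, where the graded piece $U_j$ is a subspace of $H^0(Z_0,\ell A-jB_0+Rh)$. Let $\rho_j$ be the dimension over $\KK$ of the span of $U_j$ on the generic fiber of $Z_0$. Filtering $Q$ in the same way, we get $\sum_{j<b}\rho_j\le\rho$. It thus suffices to prove
\[
\dim_KU_j\le\rho_j\binom{R+e+r}{r}.
\]
Suppose that this fails. Choose $u_1,\dots,u_{\rho_j}\in U_j$ forming a basis of this span, and write any $u\in U_j$ as $\sum f_iu_i$ with $f_i\in\KK$. Pick a point $p\in\Aa(K)$ at which the $f_i$ are regular for all $u\in U_j$. Counting jets at $p$, we find $u\ne0$ for which all $f_i$ vanish at $p$ to order at least $R+e+1$.

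Let $\Theta$ be the exceptional divisor of the blow-up of $p$ in $\Pp^r$, and let $\widetilde Z_0$ be the strict transform of $Z_0$. The section $u$ shows that
\[
\ell A-jB_0+R(h-\Theta)-(e+1)\Theta
\]
is effective on $\widetilde Z_0$. The class $h-\Theta$ is nef, and satisfies $(h-\Theta)^r=0$ and $\Theta\cdot(h-\Theta)^{r-1}=h^r$. Intersecting with $(h-\Theta)^{r-1}\cdot\om^{m-1}$ and using $h-\Theta\le h$, we obtain
\[
(e+1)\,(h^r\cdot\om^{m-1}\cdot Z_0)\le\ell\,(A\cdot h^{r-1}\cdot\om^{m-1}\cdot Z_0).
\]
The class of $Z_0$ is $B_0\cdot\prod(nq\eta_i+h)$, and $A\le M^2\eta_i$ for all $i$. Hence
\[
(e+1)(nq)^c\,(B_0\cdot\om^{m-1}\cdot\eta)\le\ell\,(nq)^{c-1}\,cM^2\,(B_0\cdot\om^{m-1}\cdot\eta),
\]
which contradicts the definition of $e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generation}}\label{sec:generation}

Dividing $P\in\cP_\ell$ by the equation of $G$, we obtain a section $s_P$ of $\ell A-G$ on $\cZ''$. By the definition of $J$, for any geometric point $x$ of $X''$, some $s_P$ is not identically zero on the fiber $\cZ''_x$.

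For an index $i$, a monomial $\mu$ of degree $n-1$, and $u\neq v$, consider the form
\[
\xi(x)=\mu\cdot\left(z_{iu}(x)T_v-z_{iv}(x)T_u\right),
\]
placed in the $i$-th entry of $\Aa$. It is a global section of $\cZ''\otimes L_i$, which we call \emph{elementary}. An elementary section has only two non-zero coordinates $a_\nu$. The elementary sections span every fiber of $\cZ''$, because the ideal of a point in $\Pp^d$ is generated by linear forms.

\smallskip

Substitute $\sum_\xi\tau_\xi\,\xi(x)$ in $s_P$, where the $\tau_\xi$ are indeterminates. We get a polynomial in $\tau$ of degree at most $r\delta\ell$. Each of its coefficients is a global section on $X''$ of a line bundle $\ell A-G+\sum k_iL_i$ with $0\le k_i\le r\delta\ell$. As $P$ varies, these sections have no common zero. The first statement follows, since the $L_i$ are nef.

\smallskip

The generic point $F\in\Aa(\KK)$ defines a section of the vector bundle $\cZ''$ over $Y''$. For elementary sections $\xi_1,\dots,\xi_m$, consider on $Y''$ the polynomial
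\begin{equation}\label{eq:resample}
s_P\left(x,\,F+\tau_1\xi_1(x)+\dots+\tau_m\xi_m(x)\right).
\end{equation}
At most $2m$ of the coordinates $a_\nu$ depend on $\tau$, and $P$ has degree at most $\delta\ell$ in each of them. Since the equation of $G$ is non-zero on the integral variety $Y''$, the polynomial~\eqref{eq:resample} has degree at most $2m\delta\ell$ in $\tau$. Its coefficients are thus sections on $Y''$ of line bundles $\ell A-G+\sum k_iL_i$ with $0\le k_i\le2m\delta\ell$. It remains to see that they have no common zero when $P$ and the $\xi_j$ vary.

Pick $x\in Y''(\overline\KK)$, and view it as a point of $X''$. It is defined over an algebraically closed field $K'\subset\overline\KK$ of transcendence degree at most $d$ over $K$. Let $W$ be the Zariski closure of $F$ over $K'$ in the vector space $\cZ''_x$. It is irreducible. Since $F$ has transcendence degree $r$ over $K$, we have
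\[
\dim W\ge r-d=\dim\cZ''_x-m .
\]
A proper closed subvariety of $\cZ''_x$ cannot be invariant under the translations in all elementary directions. We can therefore choose $\xi_1,\dots,\xi_m$ successively, raising the dimension at each step until it is maximal, so that the map $(w,\tau)\mapsto w+\sum\tau_j\xi_j(x)$, with $w\in W$, is dominant onto $\cZ''_x$.

Choose $P$ such that $s_P(x,\cdot)\neq0$. Some coefficient of $s_P(x,w+\sum\tau_j\xi_j(x))$ is then a non-zero function on $W$ defined over $K'$. It does not vanish at the generic point $F$ of $W$, as required.\qed

\section{Approximation along $\Om$}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx} with $\Nef(\Om)$ in place of $\Gamma(\Om)$. The two cones are identified in \S\ref{sec:garding}.

\begin{thm}\label{thm:approx2}
Suppose $\gamma\in\cV$ satisfies $\vol_\Om(\gamma)>0$. Then $\vol_\Om(\gamma)$ is the supremum of $(\alpha^m\cdot\Om)$ over all $\alpha\in\Nef(\Om)$ such that $\alpha\le\gamma$ and $\alpha+C\sum\om_i$ is nef for some $C\ge0$.
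\end{thm}

\subsection{Proof of Theorem~\ref{thm:approx2}}

When $c=0$ this follows from (V1) and (V3), so we suppose $c\ge1$. We need to transfer nefness from one family of slices to all nearby ones.

\begin{lem}\label{lem:transfer}
For any $M\ge1$ and $\delta>0$, there is $\ep>0$ with the following property. Suppose that $\normom{\eta_i-\om_i}<\ep$ for all $i$. If $\alpha$ is a Cartier class of size at most $M$ which is nef on $Y_{\eta,N}$ for all sufficiently divisible $N$, then $\alpha$ is $\delta$-nef.
\end{lem}

Pick $\ep>0$ such that $\vol_\Om(\gamma-\ep\om)>\ep$, and a sequence $\eta^{(j)}$ converging in norm to $(\om_1,\dots,\om_c)$. For $j$ large, apply Theorem~\ref{thm:descent} to $\eta^{(j)}$ and $\gamma-\ep\om$. We get classes $\alpha_j\le\gamma$ of bounded size such that $\alpha_j+C\sum_i\eta_i^{(j)}$ is nef, with $C$ independent of $j$. By Lemma~\ref{lem:transfer}, $\alpha_j$ is $\ep_j$-nef with $\ep_j\to0$. By Lemma~\ref{lem:lip},
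\[
\vol_\Om(\alpha_j)=(\alpha_j^m\cdot\eta^{(j)})+o(1)\ge\vol_\Om(\gamma-\ep\om)-\ep+o(1).
\]
Lemmas~\ref{lem:mazur} and~\ref{lem:limit} give a class $\alpha\in\Nef(\Om)$ which is a norm limit of convex combinations of the $\alpha_j$ with $j$ arbitrarily large. Hence $\alpha\le\gamma$ and $\alpha+C\sum\om_i$ is nef. By concavity, $(\alpha^m\cdot\Om)=\vol_\Om(\alpha)\ge\vol_\Om(\gamma-\ep\om)-\ep$. We conclude by letting $\ep\to0$, the reverse inequality being clear.\qed

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
It suffices to prove that $\alpha$ is $O(\delta)$-nef for $\delta<1$, with a constant depending only on $M$. Replacing $\alpha$ by $\alpha+\delta\om$, we may suppose that $v_\eta(\alpha)=(\alpha^m\cdot\eta)\ge\delta^m(\om^m\cdot\eta)$. We first choose $\kappa>0$ small in terms of $M$ and $\delta$, and then $\ep$ small in terms of $M$, $\delta$ and $\kappa$.

Let $\eta'$ be any tuple with $\normom{\eta'_i-\om_i}<\ep$. Lemma~\ref{lem:lip} gives $v_{\eta'}(\alpha)\ge(\alpha^m\cdot\eta)-\kappa>\kappa$. Theorem~\ref{thm:descent} then provides a class $\alpha'\le\alpha+\kappa\om$ which is nef on $Y_{\eta',N}$ for $N$ divisible, with $v_{\eta'}(\alpha')\ge(\alpha^m\cdot\eta)-2\kappa$. The size of $\alpha'$ is bounded in terms of $M$ and $\kappa$. Using Lemma~\ref{lem:lip} again, we get $v_\eta(\alpha')\ge(\alpha^m\cdot\eta)-3\kappa$.

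By (V1), there is on $Y=Y_{\eta,N}$ a nef class $P\le\alpha'\le\alpha+\kappa\om$ with $(P^m)_Y\ge(\alpha^m)_Y-4\kappa$. We may thus apply (V4) to the nef classes $P$ and $\alpha+\kappa\om$, and we find that $\alpha'\ge(1-\delta)\alpha$ on $Y$. Hence
\[
v_\eta\left(\alpha'-(1-\delta)\alpha+\delta\om\right)\ge\delta^m(\om^m\cdot\eta).
\]
A third application of Lemma~\ref{lem:lip} shows that $v_{\eta'}$ is positive on this class. On $Y_{\eta',N}$ we therefore have $-\delta(\alpha+\om)\le\alpha'-\alpha\le\kappa\om$, and $\alpha'$ is nef there.
\end{proof}

\subsection{Orthogonality}

\begin{lem}\label{lem:max}
Suppose $\alpha_1,\alpha_2\in\Nef(\Om)$ and $\gamma\in\cV$ satisfy $\alpha_1,\alpha_2\le\gamma$. Then there exists $\alpha\in\Nef(\Om)$ such that $\alpha_1,\alpha_2\le\alpha\le\gamma$.
\end{lem}

\begin{proof}
Choose a nef class $B$ such that $\alpha_1+B$ and $\alpha_2+B$ are nef. For each $n$, choose ample $\Q$-divisors $B'$ and $A'_i$, and a $\Q$-divisor $\gamma'$, at distance $O(1/n)$ from $B$, $\alpha_i+B$ and $\gamma$ respectively. Adding a small multiple of $\om$ to $\gamma'$, we may suppose that $\gamma'-A'_i+B'$ is the class of an effective $\Q$-divisor $E_i$.

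Set $\delta_n=\gamma'-\min(E_1,E_2)$. By Lemma~\ref{lem:min}, $\delta_n+B'$ is nef, so that $\delta_n$ has bounded size. We also have $\alpha_i-O(1/n)\om\le\delta_n\le\gamma+O(1/n)\om$.

For a suitable integer $C$ independent of $n$, we can write on deep slices $\gamma'-E_i+\frac Cn\om=P_i+G_i$, where $P_i$ is nef and $G_i$ is an effective $\Q$-divisor of norm $O(1/n)$. By Lemma~\ref{lem:min}, the class $\gamma'+\frac Cn\om-\min(E_1+G_1,E_2+G_2)$ is nef on the slice. Since
\[
0\le\min(E_1+G_1,E_2+G_2)-\min(E_1,E_2)\le G_1+G_2,
\]
the class $\delta_n$ is $O(1/n)$-nef. We conclude by Lemmas~\ref{lem:mazur} and~\ref{lem:limit}.
\end{proof}

\begin{cor}\label{cor:ortho}
Suppose that $\vol_\Om(\gamma)>0$, and let $P_0\in\Nef(\Om)$ satisfy $P_0\le\gamma$. For any $\kappa>0$, there exists $P\in\Nef(\Om)$ such that $P_0\le P\le\gamma$ and $(P^{m-1}\cdot(\gamma-P)\cdot\Om)\le\kappa$.
\end{cor}

\begin{proof}
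Let $0<\tau<1$. By Theorem~\ref{thm:approx2} and Lemma~\ref{lem:max}, there is $P\in\Nef(\Om)$ with $P_0\le P\le\gamma$ and $(P^m\cdot\Om)\ge\vol_\Om(\gamma)-\tau^2$. Since $(1-\tau)P+\tau\gamma\le\gamma$, Proposition~\ref{prop:basic}~(5) gives
\[
\vol_\Om(\gamma)\ge(P^m\cdot\Om)+m\tau\,(P^{m-1}\cdot(\gamma-P)\cdot\Om)-C\tau^2,
\]
where $C$ does not depend on $P$ or $\tau$. It suffices to take $\tau$ small.
\end{proof}

\section{The G\aa rding cone}\label{sec:garding}

The main statement of this section is the following numerical criterion.

\begin{thm}\label{thm:nakai}
We have $\Gamma(\Om)=\Nef(\Om)$.
\end{thm}

\subsection{A substitute for the Hodge index theorem}

We do not know yet that products of classes in $\Gamma(\Om)$ satisfy the Hodge index theorem. The next lemma extracts what we need from positivity alone.

\begin{lem}\label{lem:local}
Let $S$ be a product of $d-2$ classes in $\cV$ such that $(S\cdot H\cdot E)\ge0$ for all nef classes $H$ and all psef classes $E\in\cV$. If $E\in\cV$ and $D\in\Nef(\X)$ satisfy $0\le E\le D$, then
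\[
(S\cdot E^2)\le(S\cdot E\cdot D).
\]
\end{lem}

\begin{proof}
By approximation and~\eqref{eq:CLN}, we may suppose that $E$ and $D-E$ are effective $\Q$-divisors on a model, with $D$ nef. Choose an ample divisor $H$ such that $H+E-\lambda D$ is nef for all $\lambda\in[0,1]$.

Fix $n\ge2$, and set $E_i=E-\min(E,\frac inD)$ for $0\le i\le n$. On a common model, $E_i$ is the coefficientwise maximum of $E-\frac inD$ and $0$. In particular $E_0=E$, $E_n=0$, $E_i\le(1-\frac in)E$, and $0\le E-E_1\le\frac1nD$. By convexity, the divisors $T_i=E_{i-1}-2E_i+E_{i+1}$ are effective for $1\le i\le n-1$, and $\sum T_i\le E_0-E_1\le\frac1nD$. By Lemma~\ref{lem:min}, $H+E_i$ is nef.

For $j\ge i$, the divisors $E_j$ and $E_i-(E-\frac inD)$ have disjoint supports, so that $E_j\cdot E_i=E_j\cdot(E-\frac inD)$. It follows that
\[
E_i\cdot T_i=\tfrac1nE_i\cdot D+(E_{i+1}-E_i)\cdot\left(E-\tfrac inD\right),
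\]
and a summation by parts gives
\[
\sum_{i=1}^{n-1}E_i\cdot T_i=\frac2n\sum_{i=1}^{n-1}E_i\cdot D-E_1\cdot E .
\]
Since $\frac2n\sum_{i=1}^{n-1}E_i\le E$, we obtain
\[
0\le\sum_{i=1}^{n-1}(S\cdot(H+E_i)\cdot T_i)\le\tfrac1n(S\cdot H\cdot D)+(S\cdot E\cdot D)-(S\cdot E_1\cdot E).
\]
As $n\to\infty$, $E_1$ tends to $E$ in norm, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nakai}}

The inclusion $\Nef(\Om)\subset\Gamma(\Om)$ follows from Proposition~\ref{prop:basic}~(1). We prove the converse by induction on $m\ge2$.

We first observe that
\begin{equation}\label{eq:pos}
(\alpha_1\cdots\alpha_{m-2}\cdot H\cdot E\cdot\Om)\ge0
\end{equation}
whenever $\alpha_i\in\Gamma(\Om)$, $H$ is nef and $E\in\cV$ is psef. This is clear when $m=2$. When $m\ge3$, we may suppose $H$ big. The definitions give $\Gamma(\Om)\subset\Gamma(\Om\cdot H)$, and the latter set equals $\Nef(\Om\cdot H)$ by induction. Thus~\eqref{eq:pos} follows from Proposition~\ref{prop:basic}~(1) applied to $\Om\cdot H$.

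\smallskip

Pick $\alpha\in\Gamma(\Om)$, and a nef class $A\ge\om$ such that $\alpha+A$ is nef. Let $t_0\ge0$ be the least number such that $\alpha_0=\alpha+t_0A$ lies in $\Nef(\Om)$. Suppose by contradiction that $t_0>0$.

We have $(\alpha_0^m\cdot\Om)\ge t_0^m(A^m\cdot\Om)>0$, hence $\vol_\Om(\alpha_0-sA)>0$ for some $0<s\le t_0/2$. By Theorem~\ref{thm:approx2} there is $\delta\in\Nef(\Om)$ with $\delta\le\alpha_0-sA$. Set $\ep=t_0/(8m)$, and for $0<\tau<1$ define
\[
\gamma=\alpha_0-\tau sA=\alpha+tA,\qquad P_0=(1-\tau)\alpha_0+\tau\delta\in\Nef(\Om).
\]
Here $t_0/2\le t<t_0$. We fix $\tau$ small enough that $0\le\gamma-P_0\le\ep A$, and we shall prove that $\gamma\in\Nef(\Om)$.

Given $\kappa>0$, take $P$ as in Corollary~\ref{cor:ortho}, and put $E=\gamma-P$, so that $0\le E\le\ep A$. The classes $\alpha$, $\gamma$, $P$ and $A$ all lie in $\Gamma(\Om)$. For $\gamma$, this is seen by expanding the powers of $\alpha+tA$. Define
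\begin{align*}
a_i&=(\gamma^i\cdot P^{m-1-i}\cdot E\cdot\Om)&&(0\le i\le m-1),\\
b_i&=(A\cdot\gamma^i\cdot P^{m-2-i}\cdot E\cdot\Om)&&(0\le i\le m-2),\\
c_i&=(\alpha\cdot\gamma^i\cdot P^{m-2-i}\cdot E\cdot\Om)=a_{i+1}-tb_i&&(0\le i\le m-2).
\end{align*}
We have $a_0\le\kappa$ by the choice of $P$, and $c_{m-2}\ge0$ by~\eqref{eq:Gamma}. By~\eqref{eq:pos} all $b_i$ are non-negative, and we set $b=\sum b_i$. Lemma~\ref{lem:local} with $D=\ep A$, together with~\eqref{eq:pos}, gives
\begin{align*}
a_{i+1}-a_i&=(\gamma^i\cdot P^{m-2-i}\cdot E^2\cdot\Om)\le\ep b_i,\\
c_{i+1}-c_i&=(\alpha\cdot\gamma^i\cdot P^{m-3-i}\cdot E^2\cdot\Om)\le\ep\,(A\cdot\alpha\cdot\gamma^i\cdot P^{m-3-i}\cdot E\cdot\Om)\le\ep b_{i+1}.
\end{align*}
Hence $a_i\le\kappa+\ep b$ and $c_i\ge-\ep b$ for all $i$, so that $tb_i\le\kappa+2\ep b$. Summing over $i$ and using $2m\ep\le t/2$, we get $b\le2m\kappa/t$. All the $a_i$ and $b_i$ are thus bounded above by $O(\kappa)$.

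For $l\ge1$ and $i+j+l=m-1$, the relation $tA=\gamma-\alpha$ and~\eqref{eq:pos} also give
\[
(A^l\cdot\gamma^i\cdot P^j\cdot E\cdot\Om)\le t^{1-l}\,b_{i+l-1}=O(\kappa).
\]
The difference $((\gamma+A)^m\cdot\Om)-((P+A)^m\cdot\Om)$ is a combination of these numbers and of the $a_i$ with non-negative coefficients, so it is at most $O(\kappa)$. Now $P+A$ and $\gamma+A$ both belong to $\Nef(\Om)$, and
\[
0<(A^m\cdot\Om)\le((P+A)^m\cdot\Om)\le((P+A)^{m-1}\cdot(\gamma+A)\cdot\Om)\le((\gamma+A)^m\cdot\Om).
\]
Proposition~\ref{prop:basic}~(4) yields $0\le\gamma-P\preceq o(1)\,(\gamma+A)$ as $\kappa\to0$. Since $\Nef(\Om)$ is closed for $\normOm{\cdot}$, it contains $\gamma$. This contradicts the minimality of $t_0$.\qed

\subsection{Proofs of Theorems~\ref{thm:approx} and~\ref{thm:Garding}}\label{sec:conclusion}

In view of Theorem~\ref{thm:nakai}, Theorem~\ref{thm:Garding} follows from the convexity of $\Nef(\Om)$ and Proposition~\ref{prop:basic}~(1) and~(2). Theorem~\ref{thm:approx} is Theorem~\ref{thm:approx2} when $\vol_\Om(\gamma)>0$. When $\vol_\Om(\gamma)=0$, it follows from Proposition~\ref{prop:basic}~(1).

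Finally, the two definitions of $\succeq$ agree. If $\gamma\succeq0$ in the sense of \S\ref{sec:along}, then $\vol_\Om(\gamma+\ep\om)>0$, so that $\gamma+\ep\om$ dominates a class of $\Gamma(\Om)$ by Theorem~\ref{thm:approx2}. The converse follows from Proposition~\ref{prop:basic}~(1).

\section{The mixed Minkowski problem and applications}

\subsection{Solving $\alpha\mapsto\alpha^{m-1}\cdot\Om$}\label{sec:solve}

For $\alpha_i\in\Gamma(\Om)$ and $\gamma\in\cV$, Proposition~\ref{prop:basic}~(1) gives
\begin{equation}\label{eq:cont}
|(\gamma\cdot\alpha_2\cdots\alpha_m\cdot\Om)|\le\normOm{\gamma}\normOm{\alpha_2}\cdots\normOm{\alpha_m}\,(\om^m\cdot\Om).
\end{equation}
The product therefore extends to $\overline\Gamma(\Om)$, and by multilinearity to its linear span. This span contains the image of the space of Cartier classes as a dense subspace. In particular, $\alpha^{m-1}\cdot\Om$ is a well-defined element of $\BPF^{d-1}(\X)$ for any $\alpha\in\overline\Gamma(\Om)$.

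By Proposition~\ref{prop:basic}~(3), any $\alpha\in\Gamma(\Om)$ with $(\alpha^m\cdot\Om)>0$ satisfies
\begin{equation}\label{eq:siu}
\frac{(\alpha^m\cdot\Om)}{m(\alpha^{m-1}\cdot\om\cdot\Om)}\,\om\ \preceq\ \alpha\ \preceq\ \frac{m(\om^{m-1}\cdot\alpha\cdot\Om)}{(\om^m\cdot\Om)}\,\om .
\end{equation}
For two big classes $\alpha,\beta\in\overline\Gamma(\Om)$, the numbers $(\alpha^i\cdot\beta^{m-i}\cdot\Om)$ are thus positive, and they form a log-concave sequence by~\eqref{eq:AF}.

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
If $\alpha$ is big, then $\theta=\alpha^{m-1}\cdot\Om$ satisfies~\eqref{eq:big}. Indeed, it suffices to apply the left inequality of~\eqref{eq:siu} to a sequence converging to $\alpha$.

\smallskip

Let us prove the injectivity. Suppose that $\alpha^{m-1}\cdot\Om=\beta^{m-1}\cdot\Om$ with $\alpha,\beta$ big. By~\eqref{eq:cont} and density, we may intersect both sides with $\alpha$ and with $\beta$. We get
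\[
(\alpha^m\cdot\Om)=(\beta^{m-1}\cdot\alpha\cdot\Om)\quad\text{and}\quad(\beta^m\cdot\Om)=(\alpha^{m-1}\cdot\beta\cdot\Om).
\]
By log-concavity, the first equality gives $(\alpha^m\cdot\Om)\ge(\beta^m\cdot\Om)$, and the second gives the reverse inequality. All four numbers are thus equal. Applying Proposition~\ref{prop:basic}~(4) in both directions to sequences converging to $\alpha$ and $\beta$, we obtain $\normOm{\alpha-\beta}=0$.

\smallskip

We turn to the surjectivity. Let $\theta\in\BPF^{d-1}(\X)$ satisfy~\eqref{eq:big}, and set
\[
\Lambda=\sup\left\{(\alpha^m\cdot\Om),\ \alpha\in\Gamma(\Om),\ (\theta\cdot\alpha)=1\right\}.
\]
By~\eqref{eq:big} and~\eqref{eq:siu}, the big classes in this set satisfy $\alpha\preceq M\om$ for a uniform $M$. Hence $0<\Lambda<\infty$. Since $\theta$ is non-negative on psef classes and positive on big classes of $\Gamma(\Om)$, Theorem~\ref{thm:approx} gives
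\begin{equation}\label{eq:upper}
\vol_\Om(\gamma)\le\Lambda\,(\theta\cdot\gamma)^m\quad\text{whenever }\vol_\Om(\gamma)>0 .
\end{equation}
Let $\alpha_n$ be a maximizing sequence. As $n,p\to\infty$, log-concavity gives $(\alpha_n^i\cdot\alpha_p^{m-i}\cdot\Om)\ge\Lambda-o(1)$ for all $i$. The convexity of $\Gamma(\Om)$ gives $((\alpha_n+\alpha_p)^m\cdot\Om)\le2^m\Lambda$. All these mixed numbers therefore tend to $\Lambda$. By Proposition~\ref{prop:basic}~(4), $\alpha_n$ is a Cauchy sequence for $\normOm{\cdot}$. Its limit $\alpha_\star\in\overline\Gamma(\Om)$ satisfies $(\alpha_\star^m\cdot\Om)=\Lambda$.

Pick any Cartier class $\gamma$. For $\tau>0$ small and $n$ large, Proposition~\ref{prop:basic}~(5) and~\eqref{eq:upper} yield
\[
(\alpha_n^m\cdot\Om)+m\tau(\alpha_n^{m-1}\cdot\gamma\cdot\Om)-C\tau^2\le\Lambda\left(1+\tau(\theta\cdot\gamma)\right)^m,
\]
with $C$ independent of $n$ and $\tau$. Letting $n\to\infty$ and then $\tau\to0$, we find $(\alpha_\star^{m-1}\cdot\gamma\cdot\Om)\le\Lambda(\theta\cdot\gamma)$. The same holds for $-\gamma$, so that $\alpha=\Lambda^{-1/(m-1)}\alpha_\star$ is a solution.
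\end{proof}

\begin{rem}\label{rem:determined}
An element $\alpha\in\overline\Gamma(\Om)$ is determined by the numbers $(\alpha\cdot\gamma_2\cdots\gamma_m\cdot\Om)$ with $\gamma_i$ Cartier. Indeed, if these agree for $\alpha$ and $\beta$, then by density, one variable at a time, they agree for all $\gamma_i\in\overline\Gamma(\Om)$. Hence $(\alpha+\om)^{m-1}\cdot\Om=(\beta+\om)^{m-1}\cdot\Om$, and $\alpha=\beta$ by Theorem~\ref{thm:MA}.
\end{rem}

\begin{cor}\label{cor:blaschke}
For any big classes $\alpha,\beta\in\overline\Gamma(\Om)$, there is a unique big class $\delta\in\overline\Gamma(\Om)$ such that $\delta^{m-1}\cdot\Om=\alpha^{m-1}\cdot\Om+\beta^{m-1}\cdot\Om$. It satisfies
\[
(\delta^m\cdot\Om)^{\frac{m-1}m}\ge(\alpha^m\cdot\Om)^{\frac{m-1}m}+(\beta^m\cdot\Om)^{\frac{m-1}m}.
\]
\end{cor}

\begin{proof}
Condition~\eqref{eq:big} is stable under addition. For the inequality, intersect the equation with $\delta$ and use log-concavity.
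\end{proof}

\subsection{An example of a solution which is not pseudo-effective}\label{sec:example}

Take $X=\Pp^2\times\Pp^2$ with hyperplane classes $H_1,H_2$, and let $m=2$ and $\Om=(H_1+H_2)^2$. For $0<s<1/2$, set $\alpha_s=H_1-sH_2$. The class
\[
\theta_s=\alpha_s\cdot\Om=(2-s)H_1^2H_2+(1-2s)H_1H_2^2
\]
is big and BPF. Multiplication by $\Om$ is injective on the N\'eron-Severi space of $X$. Any $b$-divisor class solving $\alpha\cdot\Om=\theta_s$ thus has incarnation $\alpha_s$ in $X$, and is not psef. In particular there is no nef solution.

We have $(\alpha_s^2\cdot\Om)=1-4s+s^2$. For $s<s_0=2-\sqrt3$, the class $\alpha_s$ is therefore a big element of $\Gamma(\Om)$, and it is the solution given by Theorem~\ref{thm:MA}. For $s>s_0$, we have $(\theta_s\cdot\alpha_{s_0})<0$ with $\alpha_{s_0}\in\Gamma(\Om)$, so that~\eqref{eq:big} fails.

\subsection{Proof of Theorem~\ref{thm:convex}}

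Let $X=\Pp^d$ with its torus action. Rational polytopes define toric nef Cartier classes, and by passing to norm limits any convex body defines a nef $b$-divisor class. Let $\cV_T\subset\cV$ be the span of these classes. It is the space of differences of support functions modulo linear functions. A class in $\cV_T$ is psef iff it is represented by a non-negative function, and intersection numbers are $d!$ times mixed volumes. We take for $\om_i$ the class of $C_i$. Then $\Gamma(\cC)$ is defined in the same way as $\Gamma(\Om)$, with all test classes taken in $\cV_T$.

Choose rational points $g_n$ of the torus such that any proper closed subset contains only finitely many of them. Let $f$ be a Laurent polynomial and $v$ a divisorial valuation. For $n$ large, $v(g_n^*f)$ is the least value of $v$ on the monomials of $f$. Hence, if $\beta$ is the nef Cartier class defined by a linear system, then $g_n^*\beta$ converges weakly to the class of the Newton polytope of this system. Since the $g_n^*$ are isometries for $\normom{\cdot}$, it follows that for any $\alpha\in\cV$ the sequence $g_n^*\alpha$ converges weakly to a class $\alpha_T\in\cV_T$. The map $\alpha\mapsto\alpha_T$ preserves the order $\le$ and is the identity on $\cV_T$.

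The cone $\Nef(\Om)$ and the function $\vol_\Om$ are invariant under the torus. By Lemmas~\ref{lem:mazur} and~\ref{lem:limit} and by concavity, $\alpha\in\Nef(\Om)$ implies $\alpha_T\in\Nef(\Om)$ and $(\alpha_T^m\cdot\Om)\ge(\alpha^m\cdot\Om)$. Consequently, for data in $\cV_T$, the classes produced by Theorem~\ref{thm:approx2}, Lemma~\ref{lem:max} and Corollary~\ref{cor:ortho} can be taken in $\cV_T$.

All the other constructions of \S\ref{sec:garding} and \S\ref{sec:solve} preserve toric classes, so that these proofs apply inside $\cV_T$. The proof of Theorem~\ref{thm:nakai} shows that the image of $\Gamma(\cC)$ is $\Nef(\Om)\cap\cV_T$, which gives the first assertion. By Proposition~\ref{prop:basic}~(1), replacing $\om$ by the class of $\mathbb{B}$ in~\eqref{eq:big} only changes the constant $a$.

If $\mu$ satisfies the stated inequality, then $h\mapsto\int h\,d\mu$ vanishes on linear functions, and defines a linear form on $\cV_T$ which is non-negative on psef classes. The maximizing sequence of \S\ref{sec:solve}, suitably rescaled, provides the functions $h_n$. Conversely, if such $h_n$ exist, then the masses of $S(h_n[m-1],\cC)$ are bounded. By~\eqref{eq:siu}, we get $h_n\succeq s\om$ for some $s>0$ independent of $n$, and the inequality follows from Proposition~\ref{prop:basic}~(1).\qed

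\end{document}
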